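\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\newcommand{\be}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}

\title{Replica Limit of a Toda Lattice Equation for Disordered Wires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Splittorff and Verbaarschot obtained the resolvent of the chiral Unitary Ensemble from the product of a fermionic and a bosonic partition function. We extend their result from Random Matrix Theory to a system with diffusion and Anderson localization. For a chiral unitary wire with $N$ channels and a randomly oriented boundary condition, we prove that the replicated partition function satisfies a Toda lattice equation in which the length plays the role of time. The equation holds for every complex number of replicas, so no continuation from the integers is needed. Its replica limit gives the exact quenched resolvent at finite $N$ for any length, disorder strength and staggering, with or without topological zero modes. For thick wires we obtain the microscopic spectral density throughout the crossover from the ergodic to the localized regime. The Random Matrix result is the limit of zero length.
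\end{abstract}

\maketitle

{\it Introduction.}
In the replica method \cite{EA} a quenched free energy is the derivative at $n=0$ of the $n$th moment of a partition function. As a rule the moments are known only for integer $n$, and a naive continuation can miss nonperturbative terms \cite{critique}. For unitary random matrices, integrability provides a way out. Kanzieper \cite{Kan} took the replica limit in a Painlev\'e equation. Splittorff and Verbaarschot \cite{SV} took it in the Toda lattice equation, which couples $n$ to $n\pm1$. For the microscopic resolvent of the chiral Unitary Ensemble (chUE) with $\nu$ zero modes they found $\partial_x(xG)=2xI_\nu K_\nu$, and hence
\be
G(x)=\frac\nu x+x\left[I_\nu(x)K_\nu(x)+I_{\nu+1}(x)K_{\nu-1}(x)\right].
\label{SVres}
\ee
The factors $I_\nu$ and $K_\nu$ are the partition functions of one fermion and one boson.

This factorization was later extended to other correlation functions and to nonzero chemical potential \cite{SV2,AOSV}, and it was justified by a supersymmetric Toda equation \cite{SV3}. The graded partition function conjectured in \cite{SV} was established in \cite{FA}, and bosonic replicas were analyzed in \cite{OK}. A review is given in \cite{Kanrev}. All of these results concern zero-dimensional theories. They describe a sample only when it is much shorter than the localization length.

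For chiral wires the opposite limit is also understood. The density of states per unit length of an infinite wire follows from the stationary solution of a Fokker--Planck equation \cite{BMF,Titov,GT}. Altland and Merkt \cite{AM} studied the one-dimensional $\sigma$-model separately in the ergodic, diffusive and localized regimes, and the relation between boundary conditions and zero modes was worked out in \cite{zero}. In the crossover, averages of characteristic polynomials have been computed for related band matrices \cite{Shch}. To our knowledge no exact expression is available for the resolvent of a multichannel chiral wire of finite length. In this letter we derive one from a Toda lattice equation.

We consider the Dirac operator of \cite{GT} on the interval $0\le s\le L$,
\be
D=\left(\begin{array}{cc}0&-\partial_s-W\\-\partial_s+W&0\end{array}\right).
\ee
Here $W(s)$ is an $N\times N$ Hermitian Gaussian white noise, in the Stratonovich sense, with
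\be
\langle W\rangle=\frac\mu2,\qquad
\langle W_{ij}(s)W_{j'i'}(s')\rangle_c=\frac g2\,\delta_{ii'}\delta_{jj'}\delta(s-s').
\ee
The localization length is of order $1/g$, and $\mu$ is the staggering. On a spinor $(u,v)$ we impose the chiral boundary conditions
\be
u(0)\in E,\quad v(0)\perp E,\qquad u(L)\perp E',\quad v(L)\in E'.
\ee
The subspaces $E,E'\subset\mathbb C^N$ have dimensions $k_+,l_+$ and codimensions $k_-,l_-$. The subspace $E$ is fixed, while $E'$ is uniformly distributed and independent of $W$. This random orientation is part of the model and is included in $\langle\cdots\rangle$. Since $E'$ is in general position, $D$ has $\nu=|k_+-l_+|$ zero modes. Its other eigenvalues are $\pm i\lambda_j$ with $\lambda_j>0$.

For $m>0$ let the $N\times N$ matrices $U,V$ solve the Dirac equation
\be
U'=WU+mV,\qquad V'=-WV+mU,
\label{dirac}
\ee
with $U(0)=\Pi$ and $V(0)=1-\Pi$. Here $\Pi$ and $\Pi'$ denote the projectors on $E$ and $E'$. The fermion determinant is
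\be
\Delta=\left|\det[\Pi'U(L)+(1-\Pi')V(L)]\right|
=\Delta_0\,m^\nu\prod_j\Big(1+\frac{m^2}{\lambda_j^2}\Big),
\label{Delta}
\ee
with $\Delta_0$ independent of $m$. The last form is the Hadamard product of the determinant, which is of exponential type in $m$ and is either even or odd. The partition function and the resolvent are
\be
Z_n^{k,l}(L)=\langle\Delta^n\rangle,\qquad
G=\frac\nu m+\partial_m\Phi,\qquad
\Phi=\Big\langle\sum_j\log\Big(1+\frac{m^2}{\lambda_j^2}\Big)\Big\rangle .
\label{defs}
\ee
The labels $k=(k_+,k_-)$ and $l=(l_+,l_-)$ determine $N$, and we put $Z_n=1$ for $N=0$.

Our first result is that, for $L>0$, $Z_n^{k,l}$ is an entire function of $n$ which satisfies
\be
Z_n^{k,l}\partial_L^2Z_n^{k,l}-(\partial_LZ_n^{k,l})^2
=\frac{nm^2}{N}\,e^{gNL/2}\sum_{\alpha,\beta=\pm}\alpha\beta\,k_\alpha l_\beta\,
Z_{n+1}^{k-1_\alpha,\,l-1_\beta}\,Z_{n-1}^{k+1_\alpha,\,l+1_\beta}.
\label{toda}
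\ee
The notation $k\pm1_\alpha$ means that $k_\alpha$ is changed by $\pm1$. Our second result is the integrated replica limit of this equation, given by (\ref{R}) and (\ref{main}) below. Its limit for thick wires is given by (\ref{thick}) and (\ref{count}).

Two known ideas enter the derivation. One is the mapping of a unitary Fokker--Planck equation onto free fermions \cite{BR}, which has been applied to matrix Riccati equations in \cite{GBL,FLD}. The other is the derivation of Toda equations from Jacobi's identity for determinants, as used in Random Matrix Theory in \cite{FW}.

\medskip
{\it The partition function as a determinant.}
We call a pair $(U,V)$ positive if $V^\dagger U$ is Hermitian and positive definite. From (\ref{dirac}) we have
\be
(V^\dagger U)'=m(U^\dagger U+V^\dagger V).
\label{mono}
\ee
Thus positivity is preserved, and the solution starting from $(\Pi,1-\Pi)$ is positive for $s>0$. For a positive pair the matrix $Y=UV^{-1}$ is positive definite, and we denote its eigenvalues by $z_i=e^{y_i}$. Then $\Delta=|\det V|\det Y_{E'}$, where $Y_{E'}$ is the compression of $Y$ to $E'$.

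The average over $E'$ is given by the Gelfand--Naimark formula for the spherical functions of $GL(N,\mathbb C)$ \cite{GN}. For complex $n$ it reads
\be
\langle{\det}^nY_{E'}\rangle_{E'}=\frac1{S_n(l)}\frac{\det[z_i^{\rho_j}]}{\prod_{i<j}(z_i-z_j)},
\qquad
S_n(l)=\prod_{i=1}^{l_+}\prod_{j=1}^{l_-}\frac{n+i+j-1}{i+j-1},
\label{GN}
\ee
where
\be
\sigma=n+N-1,\qquad \rho=(\sigma,\sigma-1,\ldots,\sigma-l_++1,\;l_--1,\ldots,1,0).
\ee
At negative integer $n$ it is understood as a limit.

For functions $f_j(u,v)$ of two positive variables, homogeneous of degree $\sigma$, we define
\be
[f_1,\ldots,f_N](U,V)=|\det V|^n\frac{\det[f_j(z_i,1)]}{\prod_{i<j}(z_i-z_j)}
=|\det UV|^{n/2}\,\frac{\det[f_j(y_i)]}{\xi(y)} .
\label{bracket}
\ee
In the last form $f(y)\equiv f(e^{y/2},e^{-y/2})$ and $\xi=\prod_{i<j}2\sinh\frac12(y_i-y_j)$. We only use functions for which $f(y)$ is holomorphic and bounded by $Ce^{C|y|}$ in some strip around the real axis. By (\ref{GN}), $S_n(l)\langle\Delta^n\rangle_{E'}$ is the bracket of the functions
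\be
e^+_0,\ldots,e^+_{l_+-1},\,e^-_{l_--1},\ldots,e^-_0,
\qquad e_r^+=u^{\sigma-r}v^r,\quad e^-_r=u^rv^{\sigma-r}.
\label{cols}
\ee

The average over $W$ will be expressed through a wire with a single channel. Let $T=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be the transfer matrix of (\ref{dirac}) for $N=1$. It has unit determinant. The process $X_s=2\int_0^sW$ is a Brownian motion with mean $\mu s$ and variance $2gs$. We put $A_\pm=L^{-1}\int_0^Le^{\pm X_s}ds$ and $\kappa=\exp\sup_s|X_s|$. Iterating (\ref{dirac}) in powers of $m$ gives
\be
a=e^{X_L/2}\tilde a,\quad b=mLA_-e^{X_L/2}\tilde b,\quad
c=mLA_+e^{-X_L/2}\tilde c,\quad d=e^{-X_L/2}\tilde d,
\label{abcd}
\ee
with $1\le\tilde a,\tilde b,\tilde c,\tilde d\le\cosh(mL\kappa)$. The entries of $T$ therefore have all negative moments. They also have all positive moments, because they solve a linear stochastic equation with constant coefficients. Hence the semigroup
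\be
(P_Lf)(u,v)=\langle f(au+bv,\,cu+dv)\rangle
\ee
preserves our class of functions. By It\^o's formula $\partial_LP_L=P_Lh=hP_L$, with
\be
h=\frac g4(u\partial_u-v\partial_v)^2+\frac\mu2(u\partial_u-v\partial_v)+m(v\partial_u+u\partial_v).
\label{h}
\ee
Acting on $f(y)$, this is $h=g\partial_y^2+(\mu-2m\sinh y)\partial_y+\sigma m\cosh y$.

We claim that, for positive initial data,
\be
\big\langle[f_1,\ldots,f_N](U(L),V(L))\big\rangle
=e^{-gc_NL}\,[P_Lf_1,\ldots,P_Lf_N](U(0),V(0)),
\qquad c_N=\frac{N^3-N}{12}.
\label{prop}
\ee
Indeed, $Y'=WY+YW+m(1-Y^2)$. Second order perturbation theory shows that the $y_i$ diffuse with generator \cite{BMF,GT}
\be
\sum_i\left[g\partial_i^2+2g(\partial_i\log\xi)\partial_i+(\mu-2m\sinh y_i)\partial_i\right].
\ee
The prefactor in (\ref{bracket}) adds the potential $nm\sum_i\cosh y_i$, because $(\log|\det UV|)'=m\,{\rm Tr}(Y+Y^{-1})$. We now use the identities
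\be
\sum_i\partial_i^2\xi=c_N\xi,\qquad \sum_i\partial_i\xi=0,\qquad
2\sum_i\sinh y_i\,\partial_i\log\xi=(N-1)\sum_i\cosh y_i .
\ee
The first two follow from $\xi=\det[e^{(N+1-2j)y_i/2}]$. The third follows from $(\sinh y-\sinh y')\coth\frac12(y-y')=\cosh y+\cosh y'$. Together they show that the full generator acts on the numerator $\det[f_j(y_i)]$ as $\sum_ih_i-gc_N$. The bracket is a real analytic function of the positive pair, so this statement extends to coinciding eigenvalues. It follows that
\be
e^{-gc_N(L-s)}\,[P_{L-s}f_1,\ldots,P_{L-s}f_N](U(s),V(s))
\ee
is a local martingale.

By Cauchy's estimates for divided differences, this process is bounded by a polynomial in $\|U^{\pm1}\|$ and $\|V^{\pm1}\|$. By (\ref{mono}) we have $\|U^{-1}\|\le C\|V\|$ and $\|V^{-1}\|\le C\|U\|$. The suprema of $\|U\|$ and $\|V\|$ on $[0,L]$ have all moments. The process is therefore a martingale, which proves (\ref{prop}).

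We apply (\ref{prop}) to the functions (\ref{cols}) and to diagonal initial data. We take the entries $(u_i,v_i)=(1,\epsilon_i)$ for $i\le k_+$ and $(\epsilon_i,1)$ for $i>k_+$, with $\epsilon_i>0$. For diagonal data the bracket equals $\det[f_j(u_i,v_i)]/\prod_{i<j}(u_iv_j-u_jv_i)$. By the moment bounds on $T$, the functions $P_Le_r^\beta$ are smooth up to the points $(1,0)$ and $(0,1)$ for $L>0$. For $\epsilon_i\to0$ the rows thus become the Taylor coefficients
\be
\pi_r^+f=\frac1{r!}\partial_v^rf(1,0),\qquad \pi_r^-f=\frac1{r!}\partial_u^rf(0,1),
\ee
and we obtain
\be
Z_n^{k,l}=\frac{e^{-gc_NL}}{S_n(l)}\,\tau_{k,l},\qquad
\tau_{k,l}=\det\left[\pi_r^\alpha P_Le_{r'}^\beta\right].
\label{tau}
\ee
The columns are ordered as in (\ref{cols}). The rows are ordered in the same way, with $k$ in place of $l$.

To justify taking the limit inside the average, note that the regularized moments have a finite limit for every real $n$ other than a negative integer. Every power of the regularized determinant is therefore uniformly integrable. In particular, $\Delta$ has moments of all real orders and $Z_n^{k,l}$ is entire in $n$.

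\medskip
{\it The Toda lattice equation.}
The entries of the determinant (\ref{tau}) depend on $n$ and $N$ only through $\sigma$. Adding a row and a column thus adds a channel and removes a replica. From (\ref{h}) we find
\be
he_r^\alpha&=&\eta_r^\alpha e_r^\alpha+m(\sigma-r)e^\alpha_{r+1}+mr\,e^\alpha_{r-1},\nonumber\\
\pi_r^\alpha h&=&\eta_r^\alpha\pi_r^\alpha+m(r+1)\pi^\alpha_{r+1}+m(\sigma-r+1)\pi^\alpha_{r-1},
\label{ladder}
\ee
where $\eta_r^\alpha=g(\sigma/2-r)^2+\alpha\mu(\sigma/2-r)$ and $\pi^\alpha_{-1}=0$.

Write $\tau=\tau_{k,l}$. Let $\tau^{\alpha\cdot}$ be the determinant in which the row $\pi^\alpha_{k_\alpha-1}$ is replaced by $\pi^\alpha_{k_\alpha}$. Let $\tau^{\cdot\beta}$ be the one in which the column $e^\beta_{l_\beta-1}$ is replaced by $e^\beta_{l_\beta}$, and let $\tau^{\alpha\beta}$ have both replacements. Terms with $k_\alpha=0$ or $l_\beta=0$ are absent in what follows. Differentiating by rows or by columns gives
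\be
\partial_L\tau=\Big(\sum_{\rm rows}\eta\Big)\tau+m\sum_\alpha k_\alpha\tau^{\alpha\cdot}
=\Big(\sum_{\rm columns}\eta\Big)\tau+m\sum_\beta(n+l_{-\beta})\tau^{\cdot\beta},
\ee
because every other term has a repeated row or column. The column formula also holds for $\tau^{\alpha\cdot}$, with $\tau^{\alpha\beta}$ in place of $\tau^{\cdot\beta}$. The diagonal terms cancel in the bilinear combination, and
\be
\tau\partial_L^2\tau-(\partial_L\tau)^2
=m^2\sum_{\alpha,\beta}k_\alpha(n+l_{-\beta})\left(\tau\tau^{\alpha\beta}-\tau^{\alpha\cdot}\tau^{\cdot\beta}\right).
\label{bil}
\ee
The four determinants in each term are first minors of $\tau_{k+1_\alpha,l+1_\beta}$. Jacobi's identity gives
\be
\tau\tau^{\alpha\beta}-\tau^{\alpha\cdot}\tau^{\cdot\beta}
=\alpha\beta\,\tau_{k+1_\alpha,l+1_\beta}\,\tau_{k-1_\alpha,l-1_\beta}.
\ee
The sign arises because the new row comes after the one it replaces for $\alpha=+$ and before it for $\alpha=-$, and likewise for the columns. The normalization factors in (\ref{tau}) obey
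\be
\frac{S_{n-1}(l+1_\beta)S_{n+1}(l-1_\beta)}{S_n(l)^2}=\frac{n\,l_\beta}{N(n+l_{-\beta})},
\qquad c_{N+1}+c_{N-1}-2c_N=\frac N2 .
\ee
Inserting these relations in (\ref{bil}) proves (\ref{toda}) for noninteger $n$. By analyticity it holds for all $n$.

\medskip
{\it One fermion and one boson.}
The replica limit of (\ref{toda}) involves $Z_1$ for $M=N-1$ channels and $Z_{-1}$ for $M=N+1$ channels. Both reduce to one-particle problems. In this section $k,l$ refer to a wire with $M$ channels, and
\be
p=\tfrac12(k_+-k_-),\qquad p'=\tfrac12(l_+-l_-).
\ee

For $n=1$ we have $\sigma=M$, and the $e_r^\pm$ are polynomials. On the $(M+1)$-dimensional space of homogeneous polynomials of degree $M$, the matrix $P_L=e^{Lh}$ has determinant $e^{gc_{M+1}L}$. The determinant $\tau_{k,l}$ is its minor with row $k_+$ and column $l_+$ deleted. By Cramer's rule it is given by a matrix element of $e^{-Lh}$, and the sign $(-1)^{k_++l_+}$ is absorbed by reversing the sign of $m$. With $S_1(l)=M!/(l_+!\,l_-!)$ we obtain
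\be
Z_1^{k,l}=e^{gM(M+1)L/4}\,\frac{l_+!\,l_-!}{M!}\,F_{p,p'},\qquad
F_{p,p'}=\langle p'|e^{L\hat h}|p\rangle .
\label{F}
\ee
The orthonormal states $|p\rangle$ are labeled by $p=-M/2,\ldots,M/2$, and
\be
\hat h|p\rangle=(\mu p-gp^2)|p\rangle+m\Big(\frac M2-p\Big)|p+1\rangle+m\Big(\frac M2+p\Big)|p-1\rangle .
\label{hF}
\ee

For $n=-1$ we assume $k_\pm,l_\pm\ge1$. As $n\to-1$, two exponents in (\ref{GN}) merge and $S_n(l)$ has a simple zero. The limit is a constant times the divided difference of $z^{l_--1}\log z$ at $z_1,\ldots,z_M$. By partial fractions the same is true of $\int_0^\infty dw\,w^{l_--1}/\det(Y+w)$. Fixing the constant at $Y=1$ and putting $w=e^{-y}$, we find
\be
\langle\Delta^{-1}\rangle_{E'}=\frac{\Gamma(M)}{\Gamma(l_+)\Gamma(l_-)}
\int_{-\infty}^\infty\frac{e^{p'y}\,dy}{|\det(w_+U+w_-V)|},\qquad w_\pm=e^{\pm y/2}.
\ee

For any positive row vector $(w_+,w_-)$, the inverse determinant in this integral is itself a bracket. Up to a sign that depends only on $M$, it equals
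\be
[e_0^+,\ldots,e^+_{M-2},f_w],\qquad f_w=\frac{\Theta(u,v)}{w_+u+w_-v}.
\ee
Here $\Theta$ is any homogeneous polynomial of degree $M-1$ with $\Theta(-w_-,w_+)=1$. For $\Theta=(v/w_+)^{M-1}$ this is the divided difference of a simple pole. Another choice of $\Theta$ only adds a combination of the first $M-1$ columns.

We now apply (\ref{prop}). On the first $M-1$ columns $P_L$ acts with determinant $e^{gc_{M-1}L}$. Since $\det T=1$, the function $f_w\circ T$ is again of the form $f_{w'}$, with $w'=wT$. Letting $\epsilon_i\to0$ by monotone convergence, we obtain
\be
Z_{-1}^{k,l}&=&e^{-gM(M-1)L/4}\,\frac{\Gamma(M)}{\Gamma(l_+)\Gamma(l_-)}\,B_{p,p'},\nonumber\\
B_{p,p'}&=&\int_{-\infty}^\infty dy\,e^{p'y}
\Big\langle(ae^{y/2}+ce^{-y/2})^{-\frac M2-p}\,(be^{y/2}+de^{-y/2})^{-\frac M2+p}\Big\rangle .
\label{B}
\ee
The fermion is thus a single compact spin, and the boson is a noncompact integral over a single channel.

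\medskip
{\it The quenched resolvent.}
We return to $N$ channels and assume from now on that $k_\pm,l_\pm\ge1$. We put $q=\frac12(k_+-k_-)$ and $q'=\frac12(l_+-l_-)$, so that $\nu=|q-q'|$. Because $Z_n=1+n\langle\log\Delta\rangle+O(n^2)$, the replica limit is simply the term of order $n$ in (\ref{toda}). The exponential factors in (\ref{toda}), (\ref{F}) and (\ref{B}) cancel, and we find
\be
\partial_L^2\langle\log\Delta\rangle=R(m,L)\equiv
m^2\sum_{\alpha,\beta=\pm}\alpha\beta\,k_\alpha l_{-\beta}\;
F_{q-\frac\alpha2,\,q'-\frac\beta2}\;B_{q+\frac\alpha2,\,q'+\frac\beta2}.
\label{R}
\ee
Here $M=N-1$ in $F$ and $M=N+1$ in $B$. We will show that the solution of this equation is
\be
\Phi(m,L)=\int_0^Lds\,(L-s)\left[R(m,s)-R(0,s)\right],
\label{main}
\ee
where $R(0,s)$ is the limit for $m\to0$. With $G=\nu/m+\partial_m\Phi$, this is the exact resolvent. Two estimates are needed to fix the integration constants.

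The first is that, for bounded $L$,
\be
0\le\Phi(m,L)\le C(mL)^{3/2}.
\label{est1}
\ee
Let $\Omega'=W\Omega$ with $\Omega(0)=1$. The $\lambda_j^2$ are the nonzero min-max values of $\int|\Omega\psi'|^2/\int|\Omega\psi|^2$ on functions with $\psi(0)\in E$ and $\psi(L)\in E''=\Omega(L)^{-1}E'^\perp$. Hence $\lambda_j\ge\lambda_j^0/\omega$, where $\omega=\sup\|\Omega\|\sup\|\Omega^{-1}\|$ and the $\lambda_j^0$ belong to the free problem with the same $E$ and $E''$. The moments of $\omega$ are bounded for bounded $L$.

The free problem splits into blocks of one or two channels. The numbers $L\lambda^0_j$ are either multiples of $\pi/2$ or equal to $\pm\theta_i$ modulo $\pi$, where the $\theta_i$ are the nontrivial principal angles between $E$ and $E''$. For a uniformly distributed subspace these angles follow the Jacobi law \cite{Collins}, whose density is a trigonometric polynomial and is therefore bounded. Given $W$, the density of $E''$ relative to the uniform measure is at most $\omega^{N^2}$, since $\Omega(L)$ stretches tangent vectors of the Grassmannian by at most $\omega$. Using $\log(1+w)\le2\sqrt w$ we see that $\Phi$ is finite. To get (\ref{est1}) we also use that the Jacobi density contains the factor $\prod_i\sin\theta_i$. This gives $\langle\sum_j\lambda_j^{-3/2}\rangle\le CL^{3/2}$, and (\ref{est1}) follows from $\log(1+w)\le\frac43w^{3/4}$.

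For the second estimate we introduce the scaling variables
\be
x=NmL,\qquad t=gL,\qquad\gamma=\mu L,
\ee
and write $L^2R={\cal R}_N(x,t,\gamma)$. We claim that its limit for $x\to0$ exists and that, for bounded $x$, $t$ and $\gamma$,
\be
|{\cal R}_N(x,t,\gamma)-{\cal R}_N(0,t,\gamma)|\le Cx^{3/2}.
\label{est2}
\ee
At fixed $q,q'$ the constant does not depend on $N$.

We first expand $F_{p,p'}$ in the hopping terms of (\ref{hF}). The term with $j$ hops is at most $(2x)^je^{|\gamma|(|p|+j)}/j!$. It vanishes unless $j-|p-p'|$ is even and nonnegative. Thus $F_{p,p'}=x^{|p-p'|}[{\rm const}+O(x^2)]$, uniformly in $N$.

For $B_{p,p'}$ we may assume $\delta=p'-p\ge0$, since the other case follows by exchanging $+$ and $-$. Put $j_\pm=M/2\pm p$, so that $1\le j_\pm\le N$ and $j_--\delta\ge1$. Substituting $w=Ne^yb/d$ in (\ref{B}) and using (\ref{abcd}), we get
\be
x^\delta B_{p,p'}=\big\langle e^{-p'X_L}A_-^{-\delta}\,Q\,H(\zeta)\big\rangle,\qquad
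H(\zeta)=\int_0^\infty\frac{w^{\delta-1}\,dw}{(1+w/N)^{j_-}(1+\zeta/Nw)^{j_+}},
\label{BH}
\ee
where
\be
Q=\tilde a^{-j_+}\tilde b^{-\delta}\tilde d^{\,\delta-j_-},\qquad
\zeta=x^2A_+A_-\frac{\tilde b\tilde c}{\tilde a\tilde d}=N^2\Big(1-\frac1{\tilde a\tilde d}\Big).
\ee
The bounds below (\ref{abcd}), together with $A_+A_-\ge1$, give
\be
0\le1-Q\le\frac{x^2\kappa^2}N,\qquad \frac{x^2}{\tilde a\tilde d}\le\zeta\le x^2\kappa^2 .
\ee
We also have
\be
1-(\zeta/w)^{3/4}\le(1+\zeta/Nw)^{-j_+}\le\min\left[1,\,C(w/\zeta)^{1/4}\right].
\ee
For $0<\epsilon<j_-$ the integral $\int_0^\infty w^{\epsilon-1}(1+w/N)^{-j_-}dw$ is finite, and it converges for $N\to\infty$. For $\delta\ge1$ we conclude that $|H(\zeta)-H(0)|\le C\zeta^{3/4}$, and so $x^\delta B={\rm const}+O(x^{3/2})$. For $\delta=0$ we have $QH\le CQ\zeta^{-1/4}\le Cx^{-1/2}$. In each term of (\ref{R}) the values of $|p-p'|$ in $F$ and $B$ are equal or differ by two. With the prefactor $x^2$ this proves (\ref{est2}).

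Now take two masses $m,m_0>0$. By (\ref{Delta}) and (\ref{R}), the second $L$-derivative of $\Phi(m,L)-\Phi(m_0,L)$ is $R(m,L)-R(m_0,L)$. By (\ref{est2}) this is $O(L^{-1/2})$, so it can be integrated twice from $L=0$. By (\ref{est1}) both integration constants vanish. The limit $m_0\to0$, taken by dominated convergence, gives (\ref{main}).

As a check, let $g=\mu=0$ and $k=l=(1,1)$. Then $\Delta=\sinh^2mL+w$ with $w$ uniform on $[0,1]$. Both sides of (\ref{R}) are elementary, and each equals $4m^2(\cosh2mL\,\log\coth mL-1)$.

\medskip
{\it Thick wires.}
We now let $N\to\infty$ at fixed $x$, $t$, $\gamma$, $q$ and $q'$. This is the microscopic limit, with $t$ measuring the length in units of the localization length. The numbers $q,q'$ are integers for even $N$ and half-integers for odd $N$.

The hopping expansion of $F$ converges term by term. In (\ref{BH}) we have $Q\to1$, $\zeta\to x^2A_+A_-$ and $H(\zeta)\to2\zeta^{\delta/2}K_\delta(\sqrt\zeta)$. The bounds of the previous section allow us to take these limits inside the sum and the average. The limits of $F$ and $B$ are
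\be
{\cal F}_{p,p'}&=&\int_0^{2\pi}\frac{d\phi}{2\pi}\,e^{-ip'\phi}\,
e^{\,t\partial_\phi^2-i\gamma\partial_\phi+x\cos\phi}\,e^{ip\phi},\nonumber\\
{\cal B}_{p,p'}&=&2\Big\langle e^{-p'X_L}\Big(\frac{A_+}{A_-}\Big)^{\frac{p'-p}2}K_{p-p'}\big(x\sqrt{A_+A_-}\big)\Big\rangle
=\int_{-\infty}^\infty dy\,e^{py}\,e^{\,t\partial_y^2+\gamma\partial_y-x\cosh y}\,e^{-p'y}.
\label{FB}
\ee
The last equality is the Feynman--Kac formula. These are the propagators of the Mathieu and the modified Mathieu operator. They correspond to the compact and the noncompact coordinate of the $\sigma$-model of \cite{AM}. Since (\ref{est2}) is uniform in $N$, we can also take the limit in (\ref{main}):
\be
\Phi=\int_0^1ds\,\frac{1-s}{s^2}\left[{\cal R}(sx,st,s\gamma)-{\cal R}(0,st,s\gamma)\right],\qquad
{\cal R}=\frac{x^2}4\sum_{\alpha,\beta}\alpha\beta\,
{\cal F}_{q-\frac\alpha2,q'-\frac\beta2}\,{\cal B}_{q+\frac\alpha2,q'+\frac\beta2}.
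\label{thick}
\ee
At finite $N$ the function $\Phi$ is concave in $x^2$, so its derivative converges as well. The microscopic resolvent is therefore $\lim G/NL=\nu/x+\partial_x\Phi$.

For $t=\gamma=0$ we have ${\cal F}_{p,p'}=I_{p-p'}(x)$ and ${\cal B}_{p,p'}=2K_{p-p'}(x)$. The identity $I_{\nu-1}K_{\nu+1}-I_{\nu+1}K_{\nu-1}=2\nu/x^2$ then reduces (\ref{thick}) to
\be
\partial_x^2\Phi=I_\nu K_\nu-I_{\nu+1}K_{\nu-1}
=\partial_x\left[x(I_\nu K_\nu+I_{\nu+1}K_{\nu-1})\right],
\ee
with $\partial_x\Phi=0$ at $x=0$. This is the chUE result (\ref{SVres}).

Finally we calculate the mean number ${\cal N}(\lambda)$ of eigenvalues with $0<NL\lambda_j\le\lambda$. Its derivative is the microscopic spectral density. At finite $N$,
\be
\frac\Phi{x^2}=\int_0^\infty\frac{2{\cal N}(\lambda)\,d\lambda}{\lambda(\lambda^2+x^2)}
\ee
is a Stieltjes transform in $x^2$. Its convergence implies vague convergence of the measure on $\lambda>0$.

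The limit (\ref{thick}) is holomorphic for ${\rm Re}\,x>0$ and continuous up to the imaginary axis. Indeed, for ${\rm Re}\,w\ge0$ we have $|K_0(w)|\le C|w|^{-1/2}$, and for $\delta\ge1$ we have $|w^\delta K_\delta(w)-2^{\delta-1}\Gamma(\delta)|\le C|w|^{3/2}(1+|w|)^\delta$. The bound (\ref{est2}) for ${\cal R}$ thus extends to these values of $x$. Stieltjes inversion and the monotonicity of ${\cal N}$ then give the pointwise limit ${\cal N}(\lambda)=\pi^{-1}{\rm Im}\,\Phi|_{x=i\lambda}$.

To evaluate it we introduce the real functions
\be
{\cal J}^F_{p,p'}=i^{p'-p}{\cal F}_{p,p'}\big|_{x=i\lambda},\qquad
{\cal J}^B_{p,p'}=\Big\langle e^{-p'X_L}\Big(\frac{A_+}{A_-}\Big)^{\frac{p'-p}2}J_{p-p'}\big(\lambda\sqrt{A_+A_-}\big)\Big\rangle ,
\ee
and use $K_j(i\lambda)=-\frac\pi2(-i)^j[Y_j(\lambda)+iJ_j(\lambda)]$, where $J_j$ and $Y_j$ are the Bessel functions. The powers of $i$ cancel the sign $\alpha\beta$, and we arrive at
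\be
{\cal N}(\lambda)=\frac{\lambda^2}4\int_0^1ds\,(1-s)\sum_{\alpha,\beta=\pm}
\left[{\cal J}^F_{q-\frac\alpha2,q'-\frac\beta2}\,{\cal J}^B_{q+\frac\alpha2,q'+\frac\beta2}\right](s\lambda,st,s\gamma).
\label{count}
\ee
For $t=\gamma=0$ this gives ${\cal N}''=\frac12(J_\nu^2+J_{\nu-1}J_{\nu+1})$. This is the derivative of the chUE density $\frac\lambda2(J_\nu^2-J_{\nu-1}J_{\nu+1})$ \cite{VZ}.

A simple consequence follows for $q=q'$, where there are no zero modes. At $\lambda=0$ only the terms with $\alpha=\beta$ survive, with ${\cal J}^F_{p,p}=e^{\gamma p-tp^2}$ and ${\cal J}^B_{p,p}=e^{tp^2-\gamma p}$. Hence
\be
{\cal N}(\lambda)=\frac{\lambda^2}4\left[\frac{\sinh(qt-\gamma/2)}{qt-\gamma/2}\right]^2+O(\lambda^4).
\ee
For even $N$ with $q=\gamma=0$, the coefficient keeps its Random Matrix value at every length. For odd $N$ without staggering we have $|q|\ge\frac12$, and the coefficient grows exponentially with the length. This is the finite-length form of the even-odd effect known for infinite wires \cite{BMF}.

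\medskip
{\it Conclusions.}
The Toda lattice structure of replicas is not restricted to Random Matrix Theory. For a chiral unitary wire it holds exactly, for any number of channels and any complex number of replicas. Its replica limit expresses the quenched resolvent through four products of a compact and a noncompact one-particle propagator. For thick wires this determines the microscopic spectral density at every ratio of the length to the localization length, and it contains the quenched resolvent of \cite{SV} as a special case. The derivation uses that all replicas have the same mass and that the wire has two ends. It does not cover additional flavors with different masses, or a wire closed into a ring.

\end{document}
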